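\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Conjecture}{Conjecture}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\def\pf{\medskip\noindent{\bf Proof.}~~}
\def\qed{\hfill$\blacksquare$\medskip}
\def\N{\mathcal{N}}
\begin{document}

\title{Generalized Tur\'an number for suspensions of linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph avoids the suspension $K_1+F$ exactly when none of its neighborhoods contains $F$. Mubayi and Mukherjee conjectured that a $(K_1+P_\ell)$-free graph on $n$ vertices has at most $(\lfloor \ell/2\rfloor-1)n^2/8+o(n^2)$ triangles. We prove this for every $\ell$. For large $n$ we also describe the extremal graphs, which gives the maximum up to an additive constant. Both results extend to linear forests $F$ with a sufficiently long component, and for these we find the asymptotic value of $ex(n,K_s,K_1+F)$ whenever it is quadratic. For every linear forest, we determine the values of $s$ for which it is quadratic.
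\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$, we write $|G|$, $e(G)$ and $\N_s(G)$ for its numbers of vertices, edges and copies of $K_s$. The neighborhood of $v$ is $N(v)$. For disjoint vertex sets $S$ and $T$, the numbers of edges inside $S$ and between $S$ and $T$ are $e(S)$ and $e(S,T)$. The disjoint union and the join of $G$ and $H$ are $G\cup H$ and $G+H$, and $kG$ consists of $k$ disjoint copies of $G$. The symbols $P_m$, $K_m$ and $E_m$ stand for the path, the complete graph and the edgeless graph of order $m$.

Throughout, $F=P_{\ell_1}\cup\cdots\cup P_{\ell_k}$ is a linear forest with $k\ge1$ and $\ell_1\ge\cdots\ge\ell_k\ge2$. Following Zhu and Chen \cite{ZC}, put
$$\delta_F=\sum_{c=1}^k\lfloor \ell_c/2\rfloor-1.$$
Since $F$ has a matching with $\delta_F+1$ edges, $K_{\delta_F}+E_m$ is $F$-free for every $m$.

The generalized Tur\'an number $ex(n,K_s,H)$, introduced by Alon and Shikhelman \cite{AS}, is the largest value of $\N_s(G)$ over all $H$-free graphs $G$ of order $n$. For paths and linear forests, its study starts from the following theorem.

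\begin{Theorem}(Erd\H{o}s and Gallai \cite{EG})\label{EG}
Let $G$ have order $m$. If $G$ is $P_\ell$-free, then $e(G)\le(\ell-2)m/2$. If $c\ge2$ and $G$ has no cycle longer than $c$, then $e(G)\le c(m-1)/2$.
\end{Theorem}

Luo \cite{Luo} extended these bounds to cliques. Bushaw and Kettle \cite{BK} and Lidick\'y, Liu and Palmer \cite{LLP} found the Tur\'an numbers of linear forests for large $n$. Zhu and Chen treated cliques and linear forests together. Let $G_F(n)$ be $K_{\delta_F}+E_{n-\delta_F}$, with one further edge if every $\ell_c$ is odd.

\begin{Theorem}(Zhu and Chen \cite{ZC})
Suppose that $k\ge2$, no $\ell_c$ equals $3$, and $F$ is not $2P_\ell$ with $\ell$ odd. For $s\le\delta_F+1$ and large $n$,
$$ex(n,K_s,F)=\max\{\N_s(G_F(n)),\,ex(n,K_s,P_{\ell_1})\}.$$
\end{Theorem}

Here we forbid $F$ only inside neighborhoods, that is, we forbid the \emph{suspension} $K_1+F$. This graph has chromatic number $3$, so the Erd\H{o}s--Stone type formula of \cite{AS} gives only $o(n^s)$ for $s\ge3$. The true order depends on $F$ in a delicate way. If $F$ is a matching, the maximum number of triangles is at most linear \cite{AS,ZCGGK}. If $F=P_3$, it is $n^{2-o(1)}$ but $o(n^2)$, by the work of Ruzsa and Szemer\'edi \cite{RS}. For longer paths it is quadratic.

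\begin{Theorem}(Mubayi and Mukherjee \cite{MM})
For fixed $\ell\ge4$,
$$\left(\lfloor\ell/2\rfloor-1\right)\frac{n^2}{8}-O(n)\le ex(n,K_3,K_1+P_\ell)\le(\ell-2)\frac{n^2}{12}+O(n).$$
\end{Theorem}

\begin{Conjecture}(Mubayi and Mukherjee \cite{MM})\label{conj}
The lower bound is asymptotically tight for every $\ell\ge4$.
\end{Conjecture}

They verified this for $\ell\in\{4,5,6\}$. Exact values for the shortest paths were later obtained by Gerbner \cite{Gerbner}, Mukherjee \cite{Muk}, and Hei, Hou and Ma \cite{HHM}. To our knowledge, the conjecture has remained open for general $\ell$. We prove it in a form that covers linear forests and cliques of every order.

\begin{Theorem}\label{asym}
Let $F\ne2P_3$ be a linear forest and let $s\ge3$. Then
$$ex(n,K_s,K_1+F)\le\frac{1}{s-1}\binom{\delta_F}{s-2}\frac{n^2}{4}+o(n^2),$$
and equality holds if $\ell_1\ge\delta_F+2$.
\end{Theorem}

The condition $\ell_1\ge\delta_F+2$ holds for every path, so Conjecture \ref{conj} follows. It also holds for every linear forest with two components other than $2P_\ell$ with $\ell$ even. For triangles we can say much more.

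\begin{Theorem}\label{exact}
Suppose that $\ell_1\ge\delta_F+2\ge3$ and $F$ is not $2P_\ell$ with $\ell$ odd. For large $n$, every $(K_1+F)$-free graph of order $n$ with the most triangles has the form $H+E_{n-|H|}$, where $H$ is $F$-free and has maximum degree at most $\delta_F$. Moreover,
$$ex(n,K_3,K_1+F)=\frac{\delta_F}{8}n^2+\frac{\delta_F(\delta_F-1)}{12}n+O(1).$$
\end{Theorem}

Theorem \ref{exact} applies to $P_\ell$ for every $\ell\ge4$. When $\delta_F=1$, the graph $H$ is a matching and the value is $\lfloor n^2/8\rfloor$.

If $F$ has no long component, it can be better to put edges on both sides of the join. Let
$$\tau(\beta)=\sum_{c=1}^k\left\lfloor\frac{\ell_c}{\beta+2}\right\rfloor,$$
and call a pair $(\alpha,\beta)$ of nonnegative integers \emph{admissible} if $\alpha<\tau(\beta)$ and $\beta<\tau(\alpha)$.

\begin{Theorem}\label{other}
Let $F$ be any linear forest and let $s\ge3$.
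\begin{enumerate}[\rm(i)]
\item If some admissible pair has $\alpha+\beta=s-2$, then $ex(n,K_s,K_1+F)=\Theta(n^2)$. Otherwise $ex(n,K_s,K_1+F)=o(n^2)$.
\item We have $ex(n,K_3,K_1+F)\le(\ell_1-2)n^2/4+o(n^2)$, with equality if at least $\ell_1-1$ components of $F$ have order $\ell_1$.
\end{enumerate}
\end{Theorem}

Part (ii) shows that $2P_3$ is a real exception in Theorem \ref{asym}. We do not determine the leading constant for all linear forests with $\ell_1\le\delta_F+1$, and we have no exact result for $s\ge4$.

The main idea is to color a small set of edges red, so that the other, blue, edges form a triangle-free graph and almost every clique consists of two red cliques joined in blue. A blue edge $vb$ can then be examined in both $N(v)$ and $N(b)$. In $N(v)$, the red neighbors of $v$ act like the universal vertices of $G_F(n)$. Looking from both ends shows that the two kinds of triangles on $vb$ must share a single budget of $\delta_F$. The removal lemma was already used for this problem in \cite{MM}. We also borrow the deletion of elements of small degree, as in \cite{ZC}, a sunflower-type argument, and the stability method \cite{Sim}.

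Section 2 collects the lemmas on $F$-free graphs. Section 3 constructs the coloring. Theorems \ref{asym} and \ref{other} are proved in Section 4, and Theorem \ref{exact} in Section 5.

\section{Preliminaries}

From now on $f=|F|$, $\delta=\delta_F$ and $p_c=\lfloor\ell_c/2\rfloor$, so that $\sum_c p_c=\delta+1$. Since $F\subseteq P_f$, Theorem \ref{EG} shows that an $F$-free graph of order $m$ has at most $fm/2$ edges. The same holds for its subgraphs, so it is $f$-degenerate and has at most $2^fm$ nonempty cliques. We use these facts without further comment.

\begin{Lemma}(Ruzsa and Szemer\'edi \cite{RS})\label{removal}
A graph of order $n$ with $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges.
\end{Lemma}

\begin{Lemma}(Erd\H{o}s and Simonovits, see \cite{Sim})\label{stab}
Let $H$ be a fixed graph of chromatic number $3$. An $H$-free graph of order $n$ with at least $n^2/4-o(n^2)$ edges has a bipartite subgraph with $n^2/4-o(n^2)$ edges.
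\end{Lemma}

\begin{Lemma}\label{join}
If $\alpha<\tau(\beta)$, then $K_\alpha+mK_{\beta+1}$ is $F$-free for every $m$. If $\alpha\ge\tau(\beta)$, then $E_\alpha+fK_{\beta+1}$ contains $F$.
\end{Lemma}

\pf A path using $x$ of the $\alpha$ vertices has order at most $(x+1)(\beta+2)-1$. This order is attained by linking $x+1$ copies of $K_{\beta+1}$ through the $x$ vertices. Hence $P_{\ell}$ needs exactly $\lfloor\ell/(\beta+2)\rfloor$ of them.\qed

Let $L$ be a graph with a specified set $W$ of vertices, called \emph{hubs}. A \emph{piece} is a subgraph $P$ of $L$ of order at most $2f$ such that $P-W$ is nonempty and connected, no edge of $P$ joins two hubs, and every hub of $P$ has a neighbor in $P$. Take $f$ copies of $P$ and identify the copies of each hub. If the resulting graph contains $F$, we call $P$ \emph{forcing}.

\begin{Lemma}\label{rep}
For every $K$ there is a constant $C=C(F,K)$ with the following property. If $L$ is $F$-free and $L-W$ has maximum degree at most $K$, then at most $C(|W|+1)$ vertices outside $W$ lie in forcing pieces.
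\end{Lemma}

\pf Choose a maximal family $\mathcal P$ of forcing pieces that are pairwise disjoint outside $W$. Every non-hub of a forcing piece is within distance $2f$, in $L-W$, of a member of $\mathcal P$. It therefore suffices to show that $|\mathcal P|=O(|W|+1)$.

Define a graph $\Gamma$ on $W$ by joining two hubs if they lie in a common member of $\mathcal P$. Suppose that $\Gamma$ has a subgraph of minimum degree greater than $2f^2$, and pick a vertex $x_1$ in it. For $i=1,\dots,f-1$, pick a neighbor $x_{i+1}$ of $x_i$ in this subgraph outside the pieces $P^1,\dots,P^{i-1}$ chosen so far, and let $P^i\in\mathcal P$ contain both $x_i$ and $x_{i+1}$. The hubs $x_i$ are distinct, and so are the pieces $P^i$. Each $P^i$ has a path from $x_i$ to $x_{i+1}$ with no internal hub. Together these paths contain $P_f$, a contradiction.

Thus $\Gamma$ is $2f^2$-degenerate. The hubs of a member of $\mathcal P$ form a clique of $\Gamma$, so at most $2^{2f^2}|W|+1$ sets of hubs occur. For each set there are boundedly many pieces up to isomorphisms fixing every hub. Each isomorphism class has fewer than $f$ members in $\mathcal P$, because $L$ is $F$-free.\qed

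\begin{Lemma}\label{degree}
Suppose that every vertex of $L$ outside $W$ has degree greater than $\delta/2$. Let $b\notin W$ have $\alpha$ neighbors in $W$ and $\beta$ neighbors outside $W$, where $\alpha\ge\beta$ and $\alpha+\beta>\delta$. Then $L$ has a forcing piece, unless $F=kP_3$ and $(\alpha,\beta)=(k-1,1)$.
\end{Lemma}

\pf Put $j=\delta+1-\alpha$. If $j\le0$, then $b$ and $\delta+1$ of its hubs form a forcing piece by Lemma \ref{join}. So let $j\ge1$. Then $j\le\beta\le\alpha$, and hence $\sum_cp_c=\alpha+j\ge2j$. In particular, every vertex outside $W$ has degree at least $j$. Write $d'(y)$ for the degree of $y$ in $L-W$.

\medskip\noindent{\bf Case 1.} $j=1$.

Take an edge $bb'$ of $L-W$ together with the $\delta$ hubs of $b$. Each component of $F$ can be embedded by alternating $p_c$ hubs with copies of $b$. If some $\ell_c\ne3$, then one hub can be saved on that component. Indeed, for $\ell_c=2$ we use a copy of $bb'$. For $\ell_c\ge4$ we alternate $p_c-1$ hubs with copies of $b$ and add a copy of $b'$ at each end. So the piece is forcing.

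If $F=kP_3$ and $\beta\ge2$, then a $P_3$ in $L-W$ is forcing. What remains is the stated exception.

\medskip\noindent{\bf Case 2.} $j\ge2$.

We first find a path $\Pi$ in $L-W$ through $b$, with $i$ edges where $2\le i\le2j-2$, such that the number $x=\lceil2j/i\rceil-1$ satisfies
\begin{equation}\label{ends}
\begin{gathered}
\text{$x\le1$ and some end of $\Pi$ is adjacent to a hub, or}\\
\text{each end of $\Pi$ is adjacent to at least $x$ hubs.}
\end{gathered}
\end{equation}
If a path with $j$ edges starts at $b$ in $L-W$, take it as $\Pi$. Otherwise let $\Pi$ be a longest path of $L-W$ through $b$, with ends $y$ and $z$. Then $2\le i\le2j-2$, since $\beta\ge2$. All neighbors of $y$ and $z$ in $L-W$ lie on $\Pi$.

Walk along $\Pi$ from $b$ to $y$. If $y$ has a neighbor beyond $b$, jump to the furthest one and walk back towards $b$, stopping just before $b$. This gives a path starting at $b$ that contains $y$ and its $d'(y)$ neighbors. Hence $d'(y)\le j-1$, and $y$ is adjacent to a hub. This proves (\ref{ends}) when $i\ge j$.

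If $i<j$, then $b$ has a neighbor in $L-W$ outside $\Pi$. By maximality, no cycle of $L-W$ has vertex set $V(\Pi)$, and Ore's argument gives $d'(y)+d'(z)\le i$. So each end is adjacent to at least $j-i+1$ hubs. Since $i(j-i+2)-2j=(i-2)(j-i)\ge0$, we have $x\le j-i+1$, and (\ref{ends}) follows.

Form a piece from $\Pi$, the $\alpha$ hubs of $b$, and the hubs required by (\ref{ends}). Its order is at most $4j+\alpha\le2f$. We show that it is forcing.

As $\sum_c p_c\ge2j$, there are integers $0\le\sigma_c\le\lceil p_c/2\rceil$ with sum $j$. Set $x_c=\lceil2\sigma_c/i\rceil-1$ if $\sigma_c>0$, and $x_c=0$ otherwise. Since $i\ge2$, we have $x_c\le p_c-\sigma_c$. Also $\sum_cx_c<2j/i$, so $\sum_cx_c\le x$.

For each $c$, link $x_c+1$ copies of $\Pi$ end to end through $x_c$ hubs, traversing consecutive copies in opposite directions. By (\ref{ends}), all these hubs can be chosen distinct. The $c$th path has order
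$$(x_c+1)(i+1)+x_c\ge2x_c+2\sigma_c+1.$$
A path can be lengthened by two vertices using an unused hub $h$ of $b$. To do so, cut it at a copy of $b$, pass through $h$ to the vertex $b$ of a fresh copy of $\Pi$, and continue in that copy. Apply this $p_c-\sigma_c-x_c$ times to the $c$th path. Its order becomes at least $2p_c+1\ge\ell_c$.

In total we use $\sum_c(p_c-\sigma_c)=\alpha$ hubs, so an unused hub of $b$ is always available. We use at most $\sum_c(p_c+1)\le f$ copies of $\Pi$. Hence the piece is forcing.\qed

The last lemma is needed only for Theorem \ref{exact}.

\begin{Lemma}\label{ineq}
Suppose that $\ell_1\ge\delta+2$ and $F$ is not $2P_\ell$ with $\ell$ odd. Let $L$ be $F$-free, let $U=V(L)\setminus W$, and assume that $L[U]$ has maximum degree at most $\delta$. Then
$$e(W,U)+2e(U)\le\delta|U|+O(|W|+1),$$
where the implied constant depends only on $F$.
\end{Lemma}

\pf Suppose that $u\in U$ is adjacent to $\beta\ge1$ hubs and is an end of a path with $i$ edges in $L[U]$, where $\beta+i=\delta+1$. We claim that this path and these hubs form a forcing piece.

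Using $x\ge1$ hubs, copies of $u$ between them, and a copy of the path at each end, we get a path of order $2x+2i+1$. So $P_{\ell_c}$ needs at most $\max\{1,p_c-i\}$ hubs, and it needs none if $\ell_c\le i+1$. If $p_1>i$, then $\delta+1-i=\beta$ hubs suffice for $F$.

Let $p_1\le i$. Then only components of order at least $i+2$ need a hub, and they need one each. Such a component has $p_c\ge(i+1)/2$. The assumption on $\ell_1$ gives $p_1\ge(\delta+1)/2$, so $\sum_{c\ge2}p_c\le p_1\le i$. Hence at most two hubs are needed. If $\beta=1$ and two are needed, then $i=\delta$ and $\ell_2\ge\delta+2$. This forces $F=2P_{\delta+2}$ with $\delta$ odd, which is excluded. The claim follows.

Each component of $L[U]$ has at most $(\delta+1)^f$ vertices. By Lemma \ref{rep}, the components that meet a forcing piece have $O(|W|+1)$ vertices in total. As $L$ is $F$-free, they contribute $O(|W|+1)$ to $e(W,U)+2e(U)$.

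Let $D$ be any other component. We show that $e(W,D)+2e(D)\le\delta|D|$. This is clear if $D$ has no neighbor in $W$, so assume that it has one. Let $Z$ be a longest cycle of $D$. If there is no cycle, let $Z$ be an edge, or the only vertex of $D$. Put $q=|Z|$.

Every vertex of $Z$ is an end of a path with $q-1$ edges in $D$, and every other vertex of $D$ is an end of a path with $q$ edges. The claim now shows that $q\le\delta$. It also shows that vertices of $Z$ have at most $\delta-q+1$ neighbors in $W$, and the others have at most $\delta-q$. By Theorem \ref{EG},
$$e(W,D)+2e(D)\le(\delta-q)|D|+q+q(|D|-1)=\delta|D|.$$
Summing over the components completes the proof.\qed

\section{Graphs with $F$-free neighborhoods}

Consider a graph whose edges are colored red and blue. A clique is \emph{split} if its vertices can be divided into two nonempty parts, with all edges inside the parts red and all edges between them blue. For a vertex $v$, let $W_v$ and $U_v$ be its sets of red and blue neighbors. Let $L_v$ be the graph induced by $W_v\cup U_v$, with $W_v$ as the set of hubs.

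\begin{Theorem}\label{structure}
Let $s\ge3$ and $\varepsilon>0$, and let $n$ be large. Every $(K_1+F)$-free graph $G$ of order $n$ has a spanning subgraph $G'$, with edges colored red and blue, such that
\begin{enumerate}[\rm(i)]
\item $G'$ has no blue triangle;
\item all but at most $\varepsilon n^2$ copies of $K_s$ in $G$ are split cliques of $G'$;
\item no graph $L_v$ of $G'$ contains a forcing piece.
\end{enumerate}
\end{Theorem}

\pf Let $t(e)$ be the number of triangles of $G$ that contain the edge $e$. Since neighborhoods are $F$-free,
$$\sum_et(e)=\sum_ve(N(v))\le fn^2/2,$$
and $e$ lies in at most $2^ft(e)$ copies of $K_s$.

Put $r=\lceil2^ff/\varepsilon\rceil$. Choose constants $1=m_0<m_1<\cdots<m_r$, each sufficiently large in terms of $F$, $\varepsilon$ and the preceding one. For some $i<r$, the sum of $t(e)$ over the edges with $m_i<t(e)\le m_{i+1}$ is at most $2^{-f-1}\varepsilon n^2$. Write $K=m_i$ and $K'=m_{i+1}$, and delete these edges. At most $\varepsilon n^2/2$ copies of $K_s$ are lost.

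By Lemma \ref{removal}, some set $R$ of at most $n^2/(2K')$ edges meets every triangle of $G$. Color a remaining edge red if it belongs to $R$ or has $t(e)>K'$, and blue otherwise. Then (i) holds, and the number of red edges is $\rho\le fn^2/K'$. Each blue edge has $t(e)\le K$, so it lies in at most $2^K$ cliques.

Consider a clique in which no triangle has exactly two red edges. Its red graph is a disjoint union of cliques, and there are at most two of them by (i). So the clique is split or entirely red. There are at most $\sum_v2^f|W_v|=2^{f+1}\rho$ entirely red copies of $K_s$. There are at most $\sum_ve(W_v)\le f\rho$ triangles with exactly two red edges, and each contains a blue edge. Hence at most $(2^{f+1}+2^Kf)\rho$ of the remaining copies of $K_s$ are not split.

Each $L_v$ is $F$-free, and $L_v-W_v$ has maximum degree at most $K$. Simultaneously delete every blue edge $vb$ for which $b$ lies in a forcing piece of $L_v$. By Lemma \ref{rep}, at most $C(F,K)(2\rho+n)$ edges are deleted. Let $G'$ be the resulting graph. Every $L_v$ has been replaced by a subgraph of itself, so (iii) holds.

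Apart from the first $\varepsilon n^2/2$ copies, the number of copies of $K_s$ that are not split cliques of $G'$ is at most
$$(2^{f+1}+2^Kf)\rho+2^KC(F,K)(2\rho+n).$$
This is at most $\varepsilon n^2/2$ by the choice of $K'$, provided that $n$ is large.\qed

\section{Generalized Tur\'an number}

For the lower bounds, let $J(n;\alpha,\beta)$ be the join of $aK_{\alpha+1}$ and $bK_{\beta+1}$, where each side has $n/2+O(1)$ vertices, with $O(1)$ isolated vertices added to make the order $n$. Its nonempty neighborhoods are $K_\alpha+bK_{\beta+1}$ and $K_\beta+aK_{\alpha+1}$. By Lemma \ref{join}, it is $(K_1+F)$-free whenever $(\alpha,\beta)$ is admissible.

\medskip\noindent{\bf Proof of Theorem \ref{asym}.}
Put $w=\frac1{s-1}\binom{\delta}{s-2}$. If $\ell_1\ge\delta+2$, then $(\delta,0)$ is admissible. The graph $J(n;\delta,0)$ has
$$\frac{1}{\delta+1}\binom{\delta+1}{s-1}\frac{n^2}{4}+O(n)=\frac{wn^2}{4}+O(n)$$
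copies of $K_s$, which gives the lower bound.

For the upper bound, let $G$ be $(K_1+F)$-free and take $G'$ from Theorem \ref{structure}. Let $m$ be its number of blue edges. Define the \emph{degree} of a blue edge as the number of vertices joined to one of its ends in red and to the other in blue. A blue edge of degree $d$ lies in at most $\binom{d}{s-2}$ split copies of $K_s$.

Repeatedly delete a blue edge whose current degree is at most $\delta/2$. Each deletion destroys at most
$$\binom{\lfloor\delta/2\rfloor}{s-2}\le2^{2-s}\binom{\delta}{s-2}\le w$$
split copies of $K_s$. Let $G''$ be the final graph. It still satisfies (iii) of Theorem \ref{structure}.

\begin{Claim}\label{c1}
Every blue edge of $G''$ has degree at most $\delta$.
\end{Claim}

\pf In $G''$, let $L'_v$ be the spanning subgraph of $L_v$ formed by the red edges inside $U_v$ and the blue edges between $W_v$ and $U_v$. The degree of $b\in U_v$ in $L'_v$ equals the degree of the blue edge $vb$, so it exceeds $\delta/2$.

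Suppose that $b$ has $\alpha$ hub neighbors and $\beta$ other neighbors in $L'_v$. Then $v$ has $\beta$ hub neighbors and $\alpha$ other neighbors in $L'_b$. We may therefore assume that $\alpha\ge\beta$. If $\alpha+\beta>\delta$, then Lemma \ref{degree} and (iii) imply that $F=kP_3$ and $(\alpha,\beta)=(k-1,1)$. Here $k\ge3$, since $\alpha\ge\beta$ and $F\ne2P_3$. But then $L'_b-W_b$ contains a $P_3$ centered at $v$, which is a forcing piece. This contradicts (iii).\qed

A split $K_s$ has at least $s-1$ blue edges. By Claim \ref{c1}, the number of split copies in $G''$ is at most $w$ times its number of blue edges. Adding the copies destroyed by the deletions gives $\N_s(G)\le wm+\varepsilon n^2$. We have $m\le e(G)$, and $m\le n^2/4$ by Mantel's theorem. As $\varepsilon$ is arbitrary,
\begin{equation}\label{edges}
\N_s(G)\le w\min\{e(G),n^2/4\}+o(n^2).
\end{equation}
This proves the theorem.\qed

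\noindent{\bf Proof of Theorem \ref{other}.}
(i) Each neighborhood has at most $2^fn$ nonempty cliques, so $ex(n,K_s,K_1+F)=O(n^2)$. If $(\alpha,\beta)$ is admissible and $\alpha+\beta=s-2$, then $J(n;\alpha,\beta)$ has $\Omega(n^2)$ copies of $K_s$.

Conversely, suppose that the graph $G'$ of Theorem \ref{structure} has a split $K_s$, with parts of orders $\alpha+1$ and $\beta+1$. Then $s\le f$. Choose $v$ in the first part. The second part and the other $\alpha$ vertices of the first part give a piece of $L_v$. This piece is not forcing, so $\alpha<\tau(\beta)$ by Lemma \ref{join}. By symmetry, $(\alpha,\beta)$ is admissible. Thus, if no admissible pair has sum $s-2$, then $\N_s(G)\le\varepsilon n^2$.

(ii) Each split triangle of $G'$ consists of a vertex $v$ and an edge of $L_v-W_v$. A copy of $P_{\ell_1}$ in $L_v-W_v$ would be a forcing piece. By Theorem \ref{EG} and Mantel's theorem, the number of split triangles is at most
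$$\sum_v\frac{\ell_1-2}{2}|U_v|\le(\ell_1-2)\frac{n^2}{4}.$$
If at least $\ell_1-1$ components have order $\ell_1$, then $(\ell_1-2,\ell_1-2)$ is admissible, and $J(n;\ell_1-2,\ell_1-2)$ attains the bound asymptotically.\qed

\section{Extremal graphs for triangles}

In this section $F$ satisfies the assumptions of Theorem \ref{exact}. In particular, $\delta\ge1$ and $F\ne2P_3$. Let $\mathcal H$ be the class of $F$-free graphs with maximum degree at most $\delta$. Put
$$g(n)=\frac{\delta n^2}{8}+\binom\delta2\frac n6,\qquad
\varphi(a)=\frac{\delta a(n-a)}{2}+\binom\delta2\frac a3.$$
Then $\varphi(a)\le g(n)+O(1)$ for all $a$, and $\varphi(a)=g(n)+O(1)$ when $a=n/2+O(1)$.

If $H\in\mathcal H$ has order $a$, then each neighborhood in $H+E_{n-a}$ is contained in $H$ or in $K_\delta+E_{n-a}$. So this graph is $(K_1+F)$-free. Its number of triangles is
$$(n-a)e(H)+\N_3(H)\le\varphi(a),$$
with equality if $H$ is a disjoint union of copies of $K_{\delta+1}$. Hence $ex(n,K_3,K_1+F)\ge g(n)-C_0$ for some constant $C_0$.

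We first deal with graphs of large minimum degree. Put $\gamma=1/(10f)$.

\begin{Claim}\label{c2}
Let $n$ be large and let $G$ be a $(K_1+F)$-free graph of order $n$ with minimum degree at least $\gamma n$. If $\N_3(G)\ge g(n)-C_0$, then $G\subseteq H+E_{n-|H|}$ for some $H\in\mathcal H$.
\end{Claim}

\pf All $o(\cdot)$ terms refer to $n\to\infty$ and are uniform over the vertices. Fix $\varepsilon>0$ sufficiently small in terms of $f$.

By (\ref{edges}), $e(G)\ge n^2/4-o(n^2)$. Take a maximum cut $(A,B)$ of $G$. By Lemma \ref{stab}, both sides have $n/2+o(n)$ vertices, and only $o(n^2)$ pairs across the cut are nonadjacent. Call a neighbor of $v$ \emph{inner} if it lies on the same side as $v$, and \emph{outer} otherwise.

Every vertex $v$ has at least as many outer as inner neighbors. Since $N(v)$ spans $O(n)$ edges, the product of these two numbers is $o(n^2)$. So $v$ has $o(n)$ inner neighbors and at least $\gamma n/2$ outer neighbors.

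Let $X$ be the set of vertices with more than $\varepsilon n$ non-neighbors on the opposite side. Then $|X|=o(n)$. Every vertex $v$ has at most $\delta$ inner neighbors outside $X$. Indeed, $\delta+1$ such neighbors would have at least $f$ common neighbors among the outer neighbors of $v$, and $K_{\delta+1,f}$ contains $F$. Let $Y$ consist of $X$ and all inner neighbors of vertices of $X$. Then $|Y|\le(\delta+1)|X|$.

For a vertex $v$, let $O_v$ be its set of outer neighbors outside $X$. Let $h(v)$ count the triangles formed by $v$, an inner neighbor and an outer neighbor. Apply Lemma \ref{ineq} inside $N(v)$, with the inner neighbors as hubs and $U=O_v$. The inner neighbors of $v$ and the set $X\cap N(v)$ together span $o(n)$ edges, so
\begin{equation}\label{local}
h(v)+2e(O_v)\le\delta|O_v|+o(n).
\end{equation}

Let $\alpha$ and $\beta$ be the maximum degrees of $G[A\setminus X]$ and $G[B\setminus X]$, and let $d_A$ and $d_B$ be their average degrees. We show that $\alpha+\beta\le\delta$. Choose $v$ of degree $\alpha$ in $G[A\setminus X]$. Then
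$$h(v)\ge\alpha(|B|-2\varepsilon n),\qquad 2e(O_v)\ge d_B|B|-2\delta\varepsilon n-o(n).$$
So (\ref{local}) gives $\alpha+d_B\le\delta+8\delta\varepsilon+o(1)$. The same bound holds for $\beta+d_A$.

Each vertex lies in $O(n)$ triangles, so $\N_3(G)\le(d_A+d_B)n^2/8+o(n^2)$. Hence $d_A+d_B\ge\delta-o(1)$. It follows that $\alpha+\beta\le\delta+16\delta\varepsilon+o(1)$, and so $\alpha+\beta\le\delta$.

Next we bound the sum of all $h(v)$. A vertex $u\in B\setminus Y$ has at most $\beta$ inner neighbors, none of them in $X$. Classify the triangles counted by $h(u)$ according to their vertex in $A$. This gives
$$\sum_{u\in B\setminus Y}h(u)\le\beta|A\setminus Y||B\setminus Y|+\sum_{v\in A\cap Y}2e(O_v).$$
Add the symmetric inequality and the terms $h(v)$ with $v\in Y$, and use (\ref{local}). We obtain
\begin{align*}
\sum_vh(v)&\le\delta|A\setminus Y||B\setminus Y|+\delta\sum_{v\in Y}|O_v|+o(n)|Y|\\
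&\le\delta|A||B|-\delta\varepsilon n|X|+o(n)|Y|.
\end{align*}
The last step uses the definition of $X$ and the bound $|A\cap Y||B\cap Y|\le o(n)|Y|$.

Every triangle meeting both sides is counted twice in this sum. Each vertex of $X$ lies in $o(n)$ triangles within its own side. The triangles within a side that avoid $X$ are bounded using $\alpha$ and $\beta$. Since $|Y|\le(\delta+1)|X|$, we get
\begin{equation}\label{final}
\N_3(G)\le\frac{\delta|A||B|}{2}+\binom\alpha2\frac{|A|}{3}+\binom\beta2\frac{|B|}{3}-\left(\frac{\delta\varepsilon}{2}-o(1)\right)n|X|.
\end{equation}

If $\alpha,\beta\ge1$, then $\binom\alpha2+\binom\beta2\le\binom\delta2-1$. In that case (\ref{final}) gives $\N_3(G)\le g(n)-n/6+o(n)$, a contradiction. So we may assume that $\beta=0$. Now (\ref{final}) gives
$$g(n)-C_0\le\varphi(|A|)-\left(\delta\varepsilon/2-o(1)\right)n|X|,$$
which forces $X=\emptyset$.

Thus $B$ is independent and $G[A]$ has maximum degree at most $\delta$. Any $f$ vertices of $A$ have a common neighbor in $B$, so $G[A]$ is $F$-free. We may take $H=G[A]$.\qed

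\noindent{\bf Proof of Theorem \ref{exact}.}
Let $G$ be an extremal graph of large order $n$. Repeatedly delete a vertex of degree less than $\gamma m$, where $m$ is the current order. Such a vertex lies in at most $m/20$ triangles, while $g(m)-g(m-1)\ge m/5$ for $m\ge3$. So each deletion increases the difference between the number of triangles and $g$ by at least $m/10$.

This difference starts at $-C_0$ or more, and by Theorem \ref{asym} it is at most $o(n^2)$ while $m\ge n/3$. The process therefore stops at a graph of order at least $n/2$. Claim \ref{c2} applies to this graph and shows that the final difference is at most $O(1)$. Consequently no vertex was deleted, and $G\subseteq H+E_{n-|H|}$ for some $H\in\mathcal H$. In particular, $\N_3(G)=g(n)+O(1)$.

The graph $H+E_{n-|H|}$ is $(K_1+F)$-free, so it is also extremal. The graph $H$ has no isolated vertex, since moving one to the other side would create $e(H)>0$ further triangles. Hence every edge of $H+E_{n-|H|}$ lies in a triangle, and $G=H+E_{n-|H|}$.\qed

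\end{document}
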